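\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{\ensuremath{\vert #1 \rangle}}

\begin{document}

\title{Exact Conditions for Realising Hardy's Thought Experiment with Imperfect Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how good single photons must be for Hardy's thought experiment to be carried out with beam splitters and without a fair-sampling assumption. For photons of overall efficiency $\eta$ and bunching visibility $V$, each having a common part and a fully distinguishable part, an event-ready test with two settings per side is possible if and only if $\eta(1+\sqrt V)>1$. Above this line a fixed passive network reproduces Hardy's probabilities to any accuracy. On and below it every such network has a local hidden variable model. Ten identical photons already suffice for any $\eta>2-\sqrt2\approx58.6\%$, which is below Eberhard's limit of $2/3$.
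\end{abstract}

\maketitle

Whether the results of distant measurements can be explained by values that each particle carries with it is a question for experiment. Bell~\cite{bell} showed that theories of such local hidden variables (LHVs) obey inequalities which entangled states violate. Greenberger, Horne and Zeilinger~\cite{ghz} found a direct contradiction for three particles, and Hardy~\cite{hardy} found one for two, using interferometers coupled by annihilation. Irvine, Hodelin, Simon and Bouwmeester~\cite{irvine} realised Hardy's arrangement with photons, letting bunching at a beam splitter~\cite{hom} stand in for annihilation. Their scheme has two requirements. The photons must be distinguishable with probability below $1/8$, which means a bunching visibility $V>7/8$. Also, only coincidences are counted, so the detected pairs must be assumed to be a fair sample.

Dropping that assumption puts a demand on the efficiency $\eta$ with which a photon is detected. With one photon and two settings on each side, $\eta$ must exceed $2/3$~\cite{eberhard}. A loophole-free Hardy test has since been performed at $\eta\approx82\%$~\cite{zhao}. Independent single photons can replace the entangled source, either directly~\cite{direct} or with a herald~\cite{kolodynski}. The heralded scheme is subject to the same $2/3$, and an analysis with dephased photons found that it needs $V>0.79$ even without loss~\cite{gonzalez}. Scala and Lupo~\cite{scala} recently considered many particles per side. They showed that no two-setting violation survives at $\eta\le1/2$, and that one exists above $1/2$ if losses are flagged and arbitrary collective measurements are allowed. Their explicit protocols need $\eta>(\sqrt5-1)/2\approx0.618$, and they asked whether accessible measurements can do better.

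Here we find the exact boundary for loss and distinguishability together. It is
\begin{equation}
\eta\,(1+\sqrt V)>1. \label{main}
\end{equation}
Thus identical photons tolerate any loss below one half, and lossless photons need only $V>0$. At the visibility $V=0.92$ reported in Ref.~\cite{irvine} the threshold is $\eta\approx51.0\%$. At $\eta=80\%$ it is $V=1/16$. The work is entirely theoretical.

The statement concerns the following class of apparatus. Any finite number of sources emit one photon each into separate ports of a fixed network of beam splitters and phase shifters. Some outputs lead to number-resolving herald detectors, and the rest to two stations, $+$ and $-$. The herald record declares a trial before the settings are chosen~\cite{eventready}, and every declared trial is counted. Each station has two settings, each a further passive network followed by photon counters. Its outcome may be any function of its counts.

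Every photon, including those sent to the herald, is detected with probability $\eta$ whatever its route. Photon $j$ has the internal state $\sqrt x\,\ket{0}+\sqrt{1-x}\,\ket{j}$, where $\ket0,\ket1,\dots$ are orthonormal, and the optics and detectors are blind to this state. This is the standard many-photon form~\cite{sparrow} of the division into bunching and distinguishable parts made in Ref.~\cite{irvine}. It gives $V=x^2$. Dark counts and multiple emission are neglected.

We prove three things. (a) If Eq.~(\ref{main}) holds, some apparatus of this class violates the LHV inequality of Ref.~\cite{irvine}, with no trial discarded. (b) It can then also approximate, to any accuracy, the statistics of any two-qubit state with any two projective measurements per side, Hardy's among them. (c) If Eq.~(\ref{main}) fails, every apparatus of the class has an LHV model.

Two simplifications are used throughout. Uniform loss commutes with passive networks, so it can be placed at the sources, at the detectors or in between. Also, nothing changes the number of photons in the state $\ket j$, so the coherence between $\ket0$ and $\ket j$ has no effect. We may therefore take the detectors to be perfect and each source to be empty, good (state $\ket0$) or bad (state $\ket j$), with probabilities
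\begin{equation}
1-\eta,\qquad \eta x,\qquad \eta(1-x). \label{three}
\end{equation}
Equation~(\ref{main}) says that a source is more often good than empty. We first treat identical photons, $x=1$.

The element from which the scheme is built is a bunched pair. With a suitable phase shift, two photons meeting at a balanced beam splitter leave its output arms $u$ and $v$ in the state $\ket\beta=(\ket{2u}+\ket{2v})/\sqrt2$. Writing hats for annihilation operators,
\begin{equation}
\hat u\ket\beta=\ket u,\qquad \hat v\ket\beta=\ket v,\qquad \hat u\hat v\ket\beta=0. \label{pair}
\end{equation}
Take $m$ such pairs, and let $\hat f,\hat g$ be linear combinations of annihilation operators of some other modes. Following the idea of `sculpting' entanglement by subtraction~\cite{sculpt}, we link the pairs into a chain,
\begin{equation}
\hat C=(\hat f+\hat v_1)(\hat u_1+\hat v_2)\cdots(\hat u_{m-1}+\hat v_m)(\hat u_m+\hat g).
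\end{equation}
Each term of the product takes the left or the right entry of every factor. A right entry followed by a left entry gives $\hat v_k\hat u_k$, which annihilates pair $k$. The surviving terms are therefore all left, all right, or left up to some point and right afterwards. Those of the last kind contain both $\hat f$ and $\hat g$. For any state $\ket\Omega$ of the other modes,
\begin{equation}
\hat C\ket\Omega\ket\beta^{\otimes m}=\hat f\ket\Omega\ket{u^m}+\hat g\ket\Omega\ket{v^m}+\hat f\hat g\ket\Omega\ket\chi. \label{chain}
\end{equation}
Here $\ket{u^m}$ has one photon in each of $u_1,\dots,u_m$, likewise $\ket{v^m}$, and the form of $\ket\chi$ will not matter.

Now let two further photons occupy modes $e_1$ and $e_2$. Attach one chain for each station, both with $\hat f=\hat e_1$ and $\hat g=\frac12\hat e_1+\hat e_2$. Any term with three or more of these operators vanishes, which removes $\ket\chi$. On the two photons $\hat f^2$ gives zero, while $\hat f\hat g$ and $\hat g^2$ each give the vacuum with amplitude one. Subtracting $2m+2$ photons from $4m+2$ thus leaves
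\begin{equation}
\ket{\Psi_m}=\tfrac1{\sqrt3}\big(\ket{v^m}\ket{v^m}+\ket{u^m}\ket{v^m}+\ket{v^m}\ket{u^m}\big), \label{state}
\end{equation}
where the first ket belongs to station $+$. Up to phase conventions this is Hardy's state, with each particle replaced by $m$ photons that all take the same arm.

The subtraction has to be heralded with lossy photons and lossy detectors. We use weak taps, as in Ref.~\cite{kolodynski}. Let $\ket\Phi$ be a state of $N$ photons, and $\hat L_1,\dots,\hat L_J$ linear combinations of its annihilation operators. Rescale them so that their coefficient matrix has norm at most one. It is then a block of a unitary matrix, so a passive network with extra vacuum inputs has the $\hat L_i$ as its first $J$ outputs~\cite{reck}. We tap every mode with reflectivity $r$, send the reflected light through this network, and monitor all its outputs. A trial is declared when each of the first $J$ detectors registers one photon and the others register none.

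A photon in any mode is detected at the herald with probability $\eta r$, is detected in the transmitted beam with probability $\eta(1-r)$, and is otherwise lost. This is the same as a tap of reflectivity $\eta r$ onto perfect detectors, followed by an attenuator whose transmission $\epsilon$ satisfies
\begin{equation}
\epsilon=\frac{\eta(1-r)}{1-\eta r},\qquad \frac{\epsilon}{1-\epsilon}=(1-r)\frac{\eta}{1-\eta}. \label{eps}
\end{equation}
For that tap the declared event applies the operator
\begin{equation}
(\eta r)^{J/2}(1-\eta r)^{\hat n/2}\,\hat L_1\cdots\hat L_J, \label{kraus}
\end{equation}
where the total photon number $\hat n$ takes the fixed value $N-J$. The stations therefore see \emph{exactly} the normalised state $\hat L_1\cdots\hat L_J\ket\Phi$, with each photon detected independently with probability $\epsilon$. This holds for every $0<r<1$, and $\epsilon\to\eta$ as $r\to0$.

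Each station either detects its photons in the arms $u_k,v_k$, or first recombines each pair of arms into $c_k=(u_k+v_k)/\sqrt2$ and $d_k=(u_k-v_k)/\sqrt2$. In the first setting it reports $u$ if at least one $u$ detector fires, and $v$ otherwise. In the second it reports $d$ if all $m$ photons are detected and an odd number are in $d$ arms, and $c$ otherwise. Every trial thus has an outcome. If the hidden variables assign $d$ to both stations, they assign either $u$ to both or $v$ to at least one. Hence any LHV theory obeys
\begin{equation}
p(d^+d^-)\le p(u^+u^-)+p(d^+v^-)+p(v^+d^-), \label{ineq}
\end{equation}
which is the Clauser--Horne-type inequality~\cite{ch} tested in Ref.~\cite{irvine}.

A pattern with $j$ photons in $d$ arms has amplitude $2^{-m/2}$ on $\ket{u^m}$ and $(-1)^j2^{-m/2}$ on $\ket{v^m}$. When all $m$ photons are detected, the outcome $d$ therefore projects onto $(\ket{u^m}-\ket{v^m})/\sqrt2$. In the state (\ref{state}) this projection has probability $1/6$ and leaves the other station in $\ket{u^m}$. That station then reports $v$ only if it loses all its photons. No term of the state has $u$ photons on both sides, so
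\begin{gather}
p(u^+u^-)=0,\qquad p(d^+d^-)=\tfrac1{12}\epsilon^{2m},\nonumber\\
p(d^+v^-)=p(v^+d^-)=\tfrac16\epsilon^m(1-\epsilon)^m.
\end{gather}
Inequality (\ref{ineq}) is violated precisely when
\begin{equation}
\Big(\frac{\epsilon}{1-\epsilon}\Big)^m>4. \label{four}
\end{equation}
For any $\eta>1/2$ this holds once $r$ is small and $m$ is large. With $m=3$ it holds for $\epsilon>0.614$, and at $\epsilon=2/3$ the violation is $8/2187$.

Unbalancing the state, in the manner of Eberhard, lowers the threshold at fixed $m$. Take $0<\theta<\pi/2$, $\kappa=\tan^m\theta$ and $\hat f=-\kappa\hat e_1$, with $\hat g$ as before. The heralded state is proportional to $\ket{v^m}\ket{v^m}-\kappa\ket{u^m}\ket{v^m}-\kappa\ket{v^m}\ket{u^m}$. Let $d_k=u_k\cos\theta+v_k\sin\theta$, and report $d$ only when all $m$ photons are found in $d$ arms. This again leaves the other station in $\ket{u^m}$. With $w=\kappa^2\sin^{2m}\theta/(1+2\kappa^2)$ one finds $p(u^+u^-)=0$ and
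\begin{gather}
p(d^+d^-)=w\,\epsilon^{2m}\cos^{2m}\theta,\nonumber\\
p(d^+v^-)=p(v^+d^-)=w\,\epsilon^m(1-\epsilon)^m.
\end{gather}
The condition for violation becomes $[\epsilon\cos^2\theta/(1-\epsilon)]^m>2$. For $m=2$, which uses ten photons in all, small $\theta$ and $r$ satisfy it whenever $\eta>2-\sqrt2$.

In both versions the state is symmetric under permutations of a station's photons, and the outcomes depend only on total counts. A station need not know which photons were lost. Single-photon measurements therefore cover the whole gap left open in Ref.~\cite{scala}.

These violations become small near the threshold, but the ideal statistics can still be recovered there. If the modes $f$ and $g$ hold exactly one photon between them, the last term of Eq.~(\ref{chain}) vanishes. The chain then copies a path qubit, $\ket f\to\ket{u^m}$ and $\ket g\to\ket{v^m}$. We first copy a qubit $n$ times in the $c/d$ basis, and then copy each resulting photon $m$ times in the $u/v$ basis. This gives
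\begin{equation}
\ket c,\ket d\;\to\;\Big(\frac{\ket{u^m}\pm\ket{v^m}}{\sqrt2}\Big)^{\otimes n},
\end{equation}
the parity code, whose tolerance of losses below one half is known~\cite{parity}.

With all photons measured in $c/d$, the parity of any complete block gives the encoded $c/d$ value. With all measured in $u/v$, the encoded value is $u$ or $v$ according as the number of $v$ blocks is even or odd, so one photon from each block suffices. The two readouts fail with probabilities at most $\exp(-n\epsilon^m)$ and $n(1-\epsilon)^m$, and otherwise agree with the lossless ones. For $1/2<\epsilon<1$ and $n=\lceil[\epsilon(1-\epsilon)]^{-m/2}\rceil$, both bounds tend to zero as $m$ grows. For $\epsilon=1$ no encoding is needed.

Any state of $q$ qubits can be supplied to these chains. Put one photon in each of $2q$ modes, grouped in pairs. Removing one photon from a pair leaves a path qubit, so the desired state is produced by a homogeneous polynomial $\hat P$ of degree $q$ in the annihilation operators. Every such polynomial is a sum of powers of linear forms, $\hat P=\sum_{s=1}^K\hat w_s^{\,q}$. Let $\hat z$ be the sum of the annihilation operators of $q(K-1)$ further single photons. Adapting an identity used in Refs.~\cite{waring}, we subtract
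\begin{equation}
\prod_{s=1}^K(\hat z^q+\hat w_s^{\,q})=\hat z^{qK}+\hat z^{q(K-1)}\hat P+\cdots,
\end{equation}
in which every factor splits into $q$ linear forms. The first term vanishes for lack of photons. The second empties the extra modes and gives the desired state, with a nonzero coefficient. The omitted terms have degree at least $2q$ in the original modes and leave no photon there, so the chains annihilate them.

Since all the subtractions commute, preparation and encoding together form one product $\hat L_1\cdots\hat L_J$, heralded in a single step by Eq.~(\ref{kraus}). Encoding Hardy's state $\ket{\Psi_1}$ in this way brings the four probabilities in Eq.~(\ref{ineq}) arbitrarily close to $\frac1{12},0,0,0$.

Other measurement angles need no new optics. Give a station $k$ encoded qubits. In one setting it tests whether they all read $u$. In the other it tests whether their $c/d$ string lies in a chosen set of $j$ strings, $0<j<2^k$, with projector $Q$. Both tests preserve the plane spanned by $\ket{u^k}$ and $Q\ket{u^k}$. On that plane they are rank-one projectors with squared overlap $j/2^k$. The overlap fixes such a pair up to a unitary, and these values are dense in $[0,1]$. Preparing any desired two-qubit state in the two stations' planes therefore proves (b) for $x=1$. This covers all extremal quantum correlations with two settings and two outcomes~\cite{masanes}. In particular it covers Tsirelson's bound and the largest Hardy probability, $(5\sqrt5-11)/2$~\cite{hardymax}.

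We now allow the photons to be distinguishable, with $0<x<1$. Each source in the scheme is replaced by a module of $M$ sources, based on the bunch-and-subtract distillation of Sparrow and Birchall~\cite{sparrow}. What we need is its effect on the efficiency. The $M$ inputs enter a multiport, one of whose outputs, $s$, is their equal superposition. This output is tapped with reflectivity $t$. The tap and all the other outputs go to the herald, which must record $M-1$ photons at the tap and none elsewhere.

We use the description (\ref{three}), with perfect detectors. If $\ell$ inputs are occupied, $b$ of them by bad photons, all the photons leave in $s$ with probability $(\ell-b)!/M^\ell$. Averaging over $b$ gives $\ell!\,h_\ell/M^\ell$, where
\begin{equation}
h_\ell=x^\ell\sum_{b=0}^{\ell}\frac{\mu^b}{b!},\qquad \mu=\frac{1-x}{x}. \label{h}
\end{equation}
The herald is satisfied in two ways. Either one source is empty and the tap takes every photon, or none is empty and the tap takes all but one. The respective probabilities are
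\begin{align}
W_0&=M(1-\eta)\eta^{M-1}\,\frac{(M-1)!\,h_{M-1}}{M^{M-1}}\,t^{M-1},\nonumber\\
W_1&=\eta^M\,\frac{M!\,h_M}{M^M}\,Mt^{M-1}(1-t).
\end{align}
As $M\to\infty$, $h_M/h_{M-1}\to x$, and so
\begin{equation}
\frac{W_1}{W_0}=(1-t)\frac{\eta}{1-\eta}\frac{h_M}{h_{M-1}}\;\to\;(1-t)\frac{\eta x}{1-\eta}. \label{odds}
\end{equation}
For $\eta=1$ we simply have $W_0=0$. The transmitted photon is a random one of the $M$. By Eq.~(\ref{h}) the number of bad ones has a truncated Poisson distribution with mean at most $\mu$, so the transmitted photon is bad with probability at most $\mu/M$.

In the limit, the modules are thus independent sources of identical photons, whose odds of being present are given by Eq.~(\ref{odds}). Equation~(\ref{eps}) then yields
\begin{equation}
\frac{\epsilon}{1-\epsilon}=(1-r)(1-t)\frac{\eta x}{1-\eta}.
\end{equation}
If Eq.~(\ref{main}) holds, we can fix $r,t>0$ so that $\epsilon>1/2$, and then fix one of the schemes above. Its probabilities depend continuously on the states of its finitely many inputs, and its heralding probability is positive. For large finite $M$ its statistics are therefore as close as we wish to those already calculated. This proves (a) and (b).

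It remains to show that no arrangement does better. Suppose $\eta x\le1-\eta$, and consider any apparatus of the class. Let the hidden variable first specify which sources are bad. A bad photon is alone in its internal state and travels independently of all others. Its probability of reaching a given station does not depend on the settings. The hidden variable can therefore also specify its destination and, for each setting there, the detector that it hits.

Each remaining source, if there are any, independently holds a good photon with probability
\begin{equation}
\eta'=\frac{\eta x}{1-\eta+\eta x}\le\frac12.
\end{equation}
We regard these as perfect sources followed by loss, and move the loss to the outputs of the network. At station $+$ it is an attenuator of transmission $2\eta'$ followed by a balanced beam splitter on every mode. As in the symmetric-extension argument~\cite{terhal,scala}, imagine that the two outputs of these beam splitters feed the analysers for the two settings at once. Either analyser alone has the correct joint statistics with the herald and with station $-$.

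Add to the hidden variable the good-photon counts of both analysers and of the herald. Its distribution does not depend on the settings. It determines whether a trial is declared, and also the outcome at $+$ for each setting. At $-$ we sample the good-photon counts from the conditional state of that station's modes and add the bad photons, which requires only the local setting. Conditioned on a declared trial, this is an LHV model for all the statistics, with any number of outcomes. This proves (c).

Two variations of the model follow from the same reasoning. First, suppose the paths to the stations have extra transmissions, the smaller being $\tau$. The LHV model applies at the worse station when $\tau\eta'\le1/2$, and the encoded scheme works at both stations otherwise. The exact condition becomes $\eta[1+(2\tau-1)\sqrt V]>1$.

Second, suppose all photons share an internal density matrix $\sigma$ with eigenvalues $\lambda_0>\lambda_1\ge\cdots$. When $\ell$ photons leave a module in $s$, their unnormalised internal state is $\ell!/M^\ell$ times the restriction of $\sigma^{\otimes\ell}$ to the symmetric subspace. Occupation numbers $n_i$ thus have weights $\prod_i\lambda_i^{n_i}$, whose sum takes the place of $h_\ell$. The ratio $h_\ell/\lambda_0^\ell$ increases to the finite limit $\prod_{i\ge1}(1-\lambda_i/\lambda_0)^{-1}$. The mean number of photons outside the leading eigenstate is at most $\sum_{i\ge1}\lambda_i/(\lambda_0-\lambda_i)$. The module therefore works as before, with $\lambda_0$ in place of $x$. Since $V=\mathrm{Tr}\,\sigma^2\le\lambda_0$, the condition $\eta(1+V)>1$ is sufficient for such photons. We have not proved a matching converse for them.

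To summarise, bunching and photon counting allow an event-ready realisation of Hardy's thought experiment exactly when a source delivers an indistinguishable photon more often than it delivers nothing. This replaces the visibility requirement of $7/8$ and the fair-sampling assumption by the single condition (\ref{main}). The constructions are aimed at the threshold and not at the count rate: their heralding probabilities are very small and fall rapidly as the boundary is approached. How efficiently the boundary can be approached, and whether it can be reached with no herald at all, are questions we leave open.

\end{document}
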